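\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip{\sc Proof.} }
\title{Planar Algebras from Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jones's theorem that an extremal subfactor of
finite index has a spherical $C^*$-planar algebra, and that every such
planar algebra arises in this way. A tangle acts by a state sum along a
spanning tree. The choice of tree does not matter, because
$\Tr(\alpha\beta)=\Tr(\beta\alpha)$.
\end{abstract}

\section*{0. Introduction}

The hard part of calculating with pictures is to show that a picture has
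only one value. Let $N\subset M$ be an extremal inclusion of II$_1$
factors of finite index, with tower
$N\subset M\subset M_1\subset\cdots$. Jones proved that planar tangles
act on the relative commutants $N'\cap M_{k-1}$, in an essentially unique
way, and make them a spherical $C^*$-planar algebra ([J2], Theorem
4.2.1). From a theorem of Popa ([Po]) he deduced that every spherical
$C^*$-planar algebra is obtained like this ([J2], Theorem 4.3.1). We prove
both results, starting from the basic construction and the existence of a
Pimsner--Popa basis.

Jones evaluates a tangle by sweeping a horizontal line across it. He must
then follow a generic isotopy through its singular moments, check
twenty-five exchanges of heights and four cancellations, and show that a
full twist of a disc has no effect. Further computations with words in the
Jones projections match the result with the tower. Burns shortened the
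treatment of the twist by showing that the rotation is adjoint to a cyclic
permutation of tensors ([Bu], reproduced in [JP]), but the sweep remains.
One can also pass to bimodules and build the planar algebra from a pivotal
2-category, as Ghosh does in [Gh]. The analysis of isotopies then goes into
the graphical calculus of such categories (see [Se]).

Here is how we avoid it. Following Burns's observation, we regard an
element of $N'\cap M_{k-1}$ as a multilinear form in $2k$ cyclically
ordered variables from $M$. Such forms can be contracted along a tree
without ambiguity. Given a connected tangle, choose a spanning tree. Each
remaining string closes a cycle, so it has an inside. Cut it, and put
$1,1$ on the two ends if the inside is black. If the inside is white, put
$b,b^*$ on them and sum over a suitably scaled basis. Now contract.

This formula sees only a plane graph, so invariance under isotopy is
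automatic. Gluing tangles amounts to gluing trees. What has to be proved is
independence of the tree, and an induction on faces reduces that to a single
case, two discs joined by two strings. There it is the trace identity
for module maps. This is Theorem 1.5, the centre of the paper. In $\S2$ we
evaluate the basic tangles, each in a few lines, and in $\S3.2$ we deduce
the first of Jones's theorems.

The converse is in $\S3.3$. A diagrammatic proof was found by Guionnet,
Jones and Shlyakhtenko ([GJS]), and made elementary by Jones, Shlyakhtenko
and Walker ([JSW]) and by Kodiyalam and Sunder ([KS]). We use the algebras of
[JSW] and [KS], and essentially the arguments of [JSW] for associativity and
boundedness. We make one change: the free strings are marked with letters
from an infinite alphabet. In [JSW] the relative commutant is found by
decomposing $L^2$ over an abelian subalgebra, excluding eigenvalues, and
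solving a recurrence, all for index greater than 1. With an unused letter
always at hand, one commutator does this work. It is the old argument that
the free group on infinitely many generators gives a factor. Infinite free
families were used to realize standard invariants in [PS], and labelled
strings appear in this kind of construction in [BHP].

We know of no earlier use of the spanning tree formula for subfactors, but
its ingredients are classical. The trace on endomorphisms of a projective
module is that of Hattori and Stallings. Orienting the edges outside a
spanning tree by their cycles is familiar from the enumeration of planar
maps ([Be]). The description of the tower by modules goes back to Ocneanu
(see [Bi]). The two lemmas of $\S3.1$ are versions of results of Pimsner
and Popa ([PP1], [PP2]), and the uniqueness argument is Jones's, shortened
by a formula like one in [JP]. We include proofs of all that we use of these.

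\section*{1. The State Sum}

Tangles are those of [J2]. They are shaded, every disc with boundary points
has a white interval marked $*$, and they are taken up to
orientation-preserving diffeomorphism. A {\it planar algebra} consists of
spaces $P_k$ for $k\geq1$, a copy of $\C$ for each shading of a 0-disc, and
multilinear maps $Z_T$ compatible with gluing. The radial annular tangles
act as the identity and the empty tangles give 1. (The presenting map
of [J2] is then evaluation of labelled tangles.)

We draw $x\in P_k$ as a box with $k$ strings at the top, $k$ at the bottom
and $*$ on the left. The product $xy$ is $x$ above $y$, and the inclusion
$P_k\subset P_{k+1}$ adds a string on the right. Three more tangles are
needed.
\begin{itemize}
\item $E_i$ joins the points $i,i+1$ at the top, and likewise at the bottom.
Its other strings are vertical.
\item $R:P_k\to P_{k-1}$ closes the last string round the right.
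\item $L_j:P_k\to P_k$ closes the first $j$ strings round the left, and puts
$j$ new vertical strings to the left of everything. We write $L=L_1$.
\end{itemize}
Let $P_{j,k}$ be the span of the values of labelled tangles whose first $j$
strings are vertical. A planar $*$-algebra has involutions compatible with
reflection. It is a {\it spherical $C^*$-planar algebra} if the $P_k$ are
finite dimensional, loops have a nonzero value $\delta$, the value of a
closed diagram depends only on its image in $S^2$, and the trace $\Tr=R^k$
on $P_k$ is positive definite.

We take the following facts from [J1] and [PP1]. For II$_1$ factors
$N\subset M$, the basic construction $M_1=\la M,e_1\ra$ is the commutant of
the right action of $N$ on $L^2(M)$. It is a II$_1$ factor exactly when
$\delta^2=[M:N]$ is finite. In that case $\tr(xe_1)=\delta^{-2}\tr(x)$ for
$x\in M$, and iteration gives a tower $M_{k}=\la M_{k-1},e_k\ra$, with
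$M_{-1}=N$ and $M_0=M$, in which each $N'\cap M_k$ is finite dimensional.
There is also a finite set $B\subset M$ with
\[
\sum_{b\in B} be_1b^*=1,\qquad \sum_{b\in B} bE_N(b^*x)=x\quad(x\in M),
\qquad \sum_{b\in B} bb^*=\delta^2 .
\]

In $\S1$ and $\S2$ we fix $N\subset M$ of finite index $\delta^2$.
Put $\tau_N=\tr$ and $\tau_M=\delta\tr$. If $A\subset X$ are each $N$ or $M$,
define the $A$-bimodule map $[\,\cdot\,]_A:X\to A$ by
\[
\tau_A([x]_A\,a)=\tau_X(xa)\qquad(a\in A).
\]
For $A=X$ it is the identity, and we put $U(X,A)=\{1\}$. For $A=N$, $X=M$ it
is $\delta E_N$, and we put $U(X,A)=\delta^{-1/2}B$. In either case, summing
over $u\in U(X,A)$, we have for $x\in X$
\[
x=\sum_u u[u^*x]_A=\sum_u[xu]_A\,u^*,\qquad
\sum_u xu\otimes_A u^*=\sum_u u\otimes_A u^*x. \tag{1.1}
\]
The last equation holds since both sides equal
$\sum_{u,u'}u'[u'^*xu]_A\otimes_A u^*$.

\head{Definition 1.2.} Consider a vertex with $n$ half-edges in anticlockwise
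cyclic order, the corners between them being shaded in any way. A white
corner {\it carries} $N$ and a black one carries $M$. A half-edge carries $N$
if both its sides are white, and $M$ otherwise. A {\it tensor} at the vertex
is a multilinear form $f(x_1,\dots,x_n)$, with $x_i$ in the algebra $X_i$
carried by the $i$th half-edge, such that:
\begin{itemize}
\item[(a)] $f(\dots,x_ia,x_{i+1},\dots)=f(\dots,x_i,ax_{i+1},\dots)$ for $a$ in
the algebra of the corner between them, indices being read modulo $n$;
\item[(b)] when the other variables are fixed, $f=\tau_{X_i}(x_iy)$ for some
$y\in X_i$.
\end{itemize}

The element $y$ is unique, and we call it the {\it output} along the $i$th
half-edge. Write it as $y(z_1,\dots,z_m)$, where the $z$'s are the other
variables in order, starting after $x_i$. Then (a) gives
\[
a\,y(z_1,\dots,z_m)\,a'=y(az_1,\dots,z_ma') \tag{1.3}
\]
for $a,a'$ in the algebras of the two adjacent corners. If $m=0$ it says
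instead that $y$ is central.

\head{Definition 1.4.} A {\it network} $\G$ is a finite connected graph in the
interior of a disc, together with disjoint arcs, called {\it legs}, from
vertices to the boundary. Loops and multiple edges are allowed. The faces
are shaded in any way, and each vertex has a tensor. A face is {\it outer}
if it meets the boundary of the disc, and {\it inner} otherwise.

Let $t$ be a spanning tree. An edge $e\notin t$ closes a cycle with $t$, and
the side of $e$ enclosed by this cycle is its {\it inside}. A {\it state}
chooses for each such edge an element $u\in U(X,A)$, where $X$ is carried by
$e$ and $A$ by its inside. Going anticlockwise round their vertices, one
half of $e$ is crossed from outside to inside and the other from inside to
outside. Put $u$ on the first and $u^*$ on the second. Put variables on the
legs and choose a root. Starting from the leaves, let each vertex pass its
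output to the next vertex towards the root, and evaluate the tensor at the
root. The sum of these numbers over all states is $Z(\G,t)$.

\medskip
The root is immaterial. Indeed, with the root at either end of an edge of
$t$, a state contributes $\tau_X(yz)$, where $y$ and $z$ are the outputs
passed along that edge in the two directions.

\head{Theorem 1.5.} {\it $Z(\G)=Z(\G,t)$ is independent of $t$, and is a
tensor in the variables on the legs.}

\pf Condition (b) follows by placing the root at the vertex of the leg in
question. We prove (a) and independence by induction on the number of inner
faces.

If there are none, $\G$ is a tree. Cutting an edge writes its value as
$\tau_X(yz)$, with $y,z$ the outputs of two smaller trees. So (a) follows
from (1.3) by induction on the number of edges.

Otherwise, call an edge {\it exposed} if it separates an outer face from an
inner one. Such an edge is not a bridge. Every spanning tree $t$ omits an
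exposed edge: walk from the boundary to an inner face, avoiding $t$, and take
the edge by which an inner face is first entered.

Cut an exposed edge $e$ and draw its halves out to the boundary as two
adjacent legs. This gives a network $\G_e$ with one inner face fewer. If
$e\notin t$, the inside of $e$ is its inner face and the other cycles are
unchanged, so
\[
Z(\G,t)=\sum_u Z(\G_e,t)(\dots,u,u^*,\dots).
\]
By induction the right side does not depend on $t$. Call it $Z_e$. It
satisfies (a), because the last equation of (1.1) lets $a$ pass through the
pair $u,u^*$. It remains to show that $Z_e=Z_f$ for exposed edges $e\neq f$.

If their inner faces are different, $f$ is still exposed in $\G_e$. Then some
spanning tree omits both edges, and $Z_e=Z_f$.

If they have the same inner face $F$, draw an arc from the boundary across
$e$, $F$ and $f$, and back to the boundary.
\begin{center}
\begin{tikzpicture}[scale=.75]
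\draw (0,0) ellipse (3.8 and 1.6);
\draw (-2,.45)--(2,.45) (-2,-.45)--(2,-.45);
\draw (-2,0)--(-3.8,0) (2,0)--(3.8,0);
\draw[dashed] (0,-1.6)--(0,1.6);
\draw[fill=white] (-2,0) circle (.8) (2,0) circle (.8);
\node at (-2,0) {$\G_1$}; \node at (2,0) {$\G_2$};
\node at (.5,0) {$F$}; \node at (.5,.85) {$f$}; \node at (.5,-.8) {$e$};
\end{tikzpicture}
\end{center}
Both sides are connected, since $\G$ without $e$ is connected and has only the
edge $f$ crossing the arc. So they are networks $\G_1,\G_2$ with fewer inner
faces. Let $e,f,F$ carry $X,Y,A$, and fix the variables on the legs of $\G$.
By induction and (1.3) there are right $A$-linear maps $\alpha:X\to Y$ and
$\beta:Y\to X$ with
\[
Z(\G_1)(x,y)=\tau_Y(\alpha(x)y),\qquad Z(\G_2)(y,x)=\tau_X(\beta(y)x).
\]
Join spanning trees of $\G_1$ and $\G_2$ by $f$. With $u\in U(X,A)$ and
$v\in U(Y,A)$, expanding $\alpha(u)$ by (1.1) gives
\[
Z_e=\sum_u\tau_X\big(u^*\beta(\alpha(u))\big)
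   =\sum_{u,v}\tau_A\big([u^*\beta(v)]_A\,[v^*\alpha(u)]_A\big).
\]
Joining the trees by $e$ instead gives $Z_f$ as the same sum with the two
brackets exchanged. These are equal since $\tau_A$ is a trace. \qed

\bigskip
A tangle need not be connected. This is why we allowed an edge to have the
same shading on both sides.

\head{Definition 1.6.} For $k\geq1$ let $V_k$ be the space of tensors with $2k$
alternately shaded corners, the variables starting after a white corner $*$.
Give it the involution
$f^*(x_1,\dots,x_{2k})=\overline{f(x_{2k}^*,\dots,x_1^*)}$.

Let $T$ be a tangle labelled by such tensors, with scalars in its 0-discs.
Regard its internal discs as vertices. A {\it completion} of $T$ is a network
obtained by adding {\it plain vertices}, on strings or in regions, and edges
called {\it ties}, which run within regions. The tensors are as follows.
\begin{itemize}
\item At a plain vertex, $\tau_X(x_1\cdots x_n)$, where $X=N$ inside a white
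region and $X=M$ otherwise. At a 0-disc, the same form times the label.
\item At any other disc, the label, with the variables of ties multiplied in
order into a neighbouring string variable. By (a), either neighbour will do.
\end{itemize}
Put $Z_T=Z(\G)$ for a completion $\G$. If $T$ is a 0-tangle whose outer
region carries $A$, divide this by $\tau_A(1)$.

\head{Theorem 1.7.} {\it $Z_T$ does not depend on the completion. It makes
$(V_k)$ a planar $*$-algebra in which every loop has value $\delta$.}

\pf A bivalent plain vertex passes its input on unchanged, so subdividing an
edge or a leg has no effect. Suppose a completion $\G'$ contains $\G$. After
subdividing, extend a spanning tree of $\G$ to one of $\G'$, with the root in
$\G$. Every new edge is a tie, so when cut it receives $1,1$. Every new
vertex is plain and lies in a region, so it receives only 1's and passes on
1. A tie bearing 1 does not alter a tensor, and hence $Z(\G')=Z(\G)$.

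Given any two completions, move the plain vertices and ties of one slightly,
so that the ties of the two meet in finitely many points. Make these points
plain vertices. The union, with one more tie if $T$ is empty, is a
completion containing both. So $Z_T$ is well defined. An orientation-preserving
diffeomorphism carries a completion to a completion with the same state
sum, so $Z_T$ depends only on the class of $T$.

Now glue a tangle $S$ into a disc $D$ of $T$. If $D$ has strings, complete $T$
with no tie ending on $D$, and insert a completion $\Sigma$ of $S$. The
union of two spanning trees is a spanning tree. Each cycle of the completion
of $T$ changes only within $D$, so all cut edges keep their insides. Place
the root in $\Sigma$ and sum first over the states of $\Sigma$. We obtain
$Z_S$ evaluated on the elements arriving at $D$, as gluing requires.

If $D$ is a 0-disc in a region carrying $A$, let exactly one tie end on $D$,
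and continue it as a leg of $\Sigma$. The resulting tensor in one variable
is $a\mapsto\tau_A(a\lambda)$ with $\lambda$ central in $A$, hence a scalar.
Setting $a=1$ shows that $\lambda=Z_S$, and the same argument applies.

Radial and empty tangles plainly have the required values. Reflection
exchanges $u$ and $u^*$ on each cut edge. So if we also take adjoints of
labels and variables, every output is replaced by its adjoint and the state
sum by its conjugate. Finally, a loop with black inside has value
$\tau_M(1)/\tau_N(1)=\delta$, and one with white inside has value
$\delta^{-1}\sum_b\tau_M(bb^*)/\tau_M(1)=\delta$. \qed

\section*{2. Examples}

We now evaluate the basic tangles, and in doing so turn tensors into
operators. Let $A_j$ be $N$ for even $j$ and $M$ for odd $j$. This is the
algebra carried by the region to the right of $j$ vertical strings. Write
$\tau_j=\tau_{A_j}$, $U_j=U(M,A_j)$, and $[x]_j=[x]_{A_j}$ for $x\in M$.
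Define $N$--$A_k$ bimodules, using algebraic tensor products, by
\[
H_0=N,\qquad H_k=H_{k-1}\otimes_{A_{k-1}}M.
\]
They have $A_k$-valued hermitian forms, given by $\la y,x\ra=y^*x$ on $H_0$ and
\[
\la\eta\otimes y,\xi\otimes x\ra=[\,y^*\la\eta,\xi\ra x\,]_k .
\]
For $f\in V_k$, $\xi=x_1\otimes\dots\otimes x_k$ and
$\eta=y_1\otimes\dots\otimes y_k$, put
\[
f(\xi;\eta)=f(x_1,\dots,x_k,y_k^*,\dots,y_1^*).
\]
Thus $x_j$ sits on the $j$th bottom string and $y_j^*$ on the $j$th top
string. By (a), this defines a sesquilinear form on $H_k$.

\head{Example 2.1: Vertical strings.} Put a plain vertex on each of $k$
vertical strings and tie each to the next. If the $j$th vertex receives $a$
from the left, it passes $[y_j^*ax_j]_j$ to the right. So the tangle has
value $\tau_k\la\eta,\xi\ra$, and its output along a further tie on the right
is $\la\eta,\xi\ra$.

\medskip
Let $Q_k$ be the algebra of right $A_k$-linear endomorphisms of $H_k$,
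included in $Q_{k+1}$ by $z\mapsto z\otimes1$. Then $Q_0=N$ and $Q_1=M$.
Write $\theta_{\xi,\eta}(\zeta)=\xi\la\eta,\zeta\ra$. By (1.1),
\[
\theta_{\xi,\eta}\otimes1=\sum_{u\in U_k}\theta_{\xi\otimes u,\eta\otimes u}
\qquad(\xi,\eta\in H_{k-1}). \tag{2.2}
\]
Hence $\sum_\omega\theta_{\omega,\omega}=1$, where $\omega$ runs over the
tensors $u_1\otimes\dots\otimes u_k$ with $u_j\in U_j$. The matrix
$p=(\la\omega,\omega'\ra)$ is therefore a projection, and
$\xi\mapsto(\la\omega,\xi\ra)$ identifies $H_k$, with its form, with
$pA_k^n$. So $Q_k\cong p\,\mathrm{Mat}_n(A_k)\,p$ is a II$_1$ factor, with a
trace $z\mapsto\sum_\omega\tau_k\la\omega,z\omega\ra$. This trace has value
$\delta^k$ at 1, because
$\sum_{u\in U_k}\tau_M(u^*au)=\delta\tau_{k-1}(a)$ for $a\in A_{k-1}$.
It follows that
\[
\tau_k\la\eta,z\xi\ra=\delta^k\tr(z\theta_{\xi,\eta})\qquad(z\in Q_k).\tag{2.3}
\]
The inclusions are unital $*$-homomorphisms of II$_1$ factors, so they
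preserve $\tr$.

\head{Proposition 2.4.} {\it The formula $f_z(\xi;\eta)=\tau_k\la\eta,z\xi\ra$
defines a $*$-preserving linear bijection $z\mapsto f_z$ from $N'\cap Q_k$
onto $V_k$.}

\pf The form $f_z$ satisfies (a) at the right corner since $z$ is
$A_k$-linear, at the left corner since $z$ commutes with $N$, and elsewhere
by the definition of $H_k$. By Example 2.1, $f_1$ is a tensor. So
$f_z(\xi;\eta)=f_1(z\xi;\eta)=f_1(\xi;z^*\eta)$ satisfies (b) in every
variable. Clearly $f_{z^*}=f_z^*$, and (2.3) shows that $f_z$ determines $z$.

Let $f\in V_k$. By (b) there is a unique $\varphi(\eta,\xi)\in A_k$ with
$f(\xi a;\eta)=\tau_k(\varphi(\eta,\xi)a)$ for all $a\in A_k$. By (a),
$\varphi(\eta c,\xi a)=c^*\varphi(\eta,\xi)a$. Thus
$z\xi=\sum_\omega\omega\,\varphi(\omega,\xi)$ defines $z\in Q_k$ with
$\la\eta,z\xi\ra=\varphi(\eta,\xi)$. Condition (a) at the left corner says
that $z$ commutes with $N$, and $f=f_z$. \qed

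\bigskip
From now on we identify $z$ with $f_z$.

\head{Example 2.5: Product and inclusion.} Place $z$ above $z'$ and tie their
right corners together. Take this tie as the tree. The $k$ strings between
the boxes are cut, each with its inside on the right, so the state sum is
\[
\sum_\omega\tau_k\big(\la\eta,z\omega\ra\la\omega,z'\xi\ra\big)
=\tau_k\la\eta,zz'\xi\ra .
\]
Thus the product tangle gives $zz'$. If instead we tie $z$ to a new string on
its right, it passes on $\la\eta,z\xi\ra$, and we obtain $z\otimes1$ as in
Example 2.1.

\head{Example 2.6: The right closure.} In $R(z)$ there is one vertex and one
cut edge, whose inside carries $A_k$. By (2.2) and (2.3), its value at
$\xi,\eta\in H_{k-1}$ is
\[
\sum_{u\in U_k}\tau_k\la\eta\otimes u,z(\xi\otimes u)\ra
=\delta^k\tr(z\theta_{\xi,\eta})
=\delta\,\tau_{k-1}\la\eta,E_{Q_{k-1}}(z)\xi\ra .
\]
So $R(z)=\delta E_{Q_{k-1}}(z)$.

\head{Example 2.7: The left closure.} Put
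$w=\sum_{u\in U_0}uzu^*=\delta^{-1}\sum_b bzb^*$. It commutes with $M$ by
(1.1). In $L(z)$, tie the new string to the corner of $z$ that follows the
first bottom point. The tie delivers $y_1^*x_1$, and the cut edge has a white
inside. With $\eta_0=1\otimes y_2\otimes\dots\otimes y_k$, the state sum is
\[
\sum_{u\in U_0}\tau_k\la u^*\eta_0,\,zu^*y_1^*\xi\ra
=\tau_k\la\eta_0,wy_1^*\xi\ra=\tau_k\la\eta,w\xi\ra .
\]
So $L(z)=\delta^{-1}\sum_b bzb^*$.

\head{Example 2.8: Cups and caps.} By (1.1), the formulae
\[
v_k\xi=\sum_{u\in U_k}\xi\otimes u\otimes u^*,\qquad
v_k^*(\xi\otimes x\otimes x')=\xi\,[xx']_{k-1}
\]
define mutually adjoint bimodule maps between $H_{k-1}$ and $H_{k+1}$, and
$v_k^*v_k=\delta$. In the $(k+1)$-tangle $E_k$, treat the $k-1$ vertical
strings as in Example 2.1. Tie the last of them, and the two arcs, to a plain
vertex between the arcs. The value at
$(\xi\otimes x\otimes x';\eta\otimes y\otimes y')$ is
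\[
\tau_{k-1}\big(\la\eta,\xi\ra\,[xx']_{k-1}\,[yy']_{k-1}^*\big),
\]
where $\xi=\eta=1$ if $k=1$. So $E_k=v_kv_k^*$.

\medskip
{\bf Remark.} The rotation tangle is a network with one vertex and no edges.
It permutes the variables cyclically, so its periodicity needs no proof.
We have not yet used extremality.

\section*{3. Subfactors and planar algebras}

\subsection*{3.1 \ Two facts about the tower}

Each of the next lemmas serves for both directions of the theorem.

\head{Lemma 3.1.1.} {\it Let $S_0\subset S_1\subset S_2$ be II$_1$ factors,
$\delta>0$, and $e\in S_0'\cap S_2$ a projection with $E_{S_1}(e)=\delta^{-2}$.
Suppose that $S_0e$ is dense in $eS_2e$, and $S_1e$ in $S_2e$, for
$\|\cdot\|_2$. Then $S_2$ is the basic construction of $S_0\subset S_1$, with
Jones projection $e$, and $[S_1:S_0]=\delta^2$.}

\pf The map $x\mapsto\delta xe$ extends to a unitary $L^2(S_1)\to L^2(S_2)e$
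respecting the left action of $S_1$ and the right action of $S_0$. It takes
$L^2(S_0)$ onto $eL^2(S_2)e$, so it carries the Jones projection to $e$. On
$L^2(S_2)e$ the factor $S_2$ is the commutant of the right action of
$eS_2e=S_0e$. So it is the basic construction, and the index is
$\tr(e)^{-1}$. \qed

\bigskip
A subfactor of finite index is {\it extremal} if the normalized traces of $M$
and of $N'\subset B(L^2(M))$ agree on $N'\cap M$. Let $E_{M'}$ be the
trace-preserving expectation of $N'\cap M_k$ onto $M'\cap M_k$.

\head{Lemma 3.1.2.} {\it The following are equivalent:
{\rm(1)} $N\subset M$ is extremal;
{\rm(2)} $E_{M'}(x)=\delta^{-2}\sum_b bxb^*$ on every $N'\cap M_k$;
{\rm(3)} $E_{M'}(e_1)=\delta^{-2}$.}

\pf For $x\in N'\cap M$ let $x'=Jx^*J\in M'\cap M_1$ be right multiplication by
$x$ on $L^2(M)$. Since $N'=JM_1J$, extremality means that $\tr(x')=\tr(x)$ for
all such $x$. We have $x'e_1=xe_1$, so $x'=\sum_b bxe_1b^*$. Writing
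$\Psi(x)=\delta^{-2}\sum_b bxb^*$, we get $\tr(x')=\tr\Psi(x)$.

By (1.1), $\Psi$ is a projection of $N'\cap M_k$ onto $M'\cap M_k$, and it is a
bimodule map over its range. Under (1),
$\tr\Psi(x)=\tr\Psi(E_M(x))=\tr(x)$, which gives (2). Putting $x=e_1$ in (2)
gives (3). Under (3), for $x\in N'\cap M$,
\[
\tr(x')=\delta^2\tr(x'e_1)=\delta^2\tr(xe_1)=\tr(x),
\]
which is (1). \qed

\subsection*{3.2 \ A subfactor gives a planar algebra}

\noindent{\bf Theorem 3.2.1} (Jones). {\it Let $N\subset M$ be an extremal
inclusion of II$_1$ factors of index $\delta^2<\infty$. The spaces
$P_k=N'\cap M_{k-1}$ form a spherical $C^*$-planar algebra in which, for
$x\in P_k$,
\begin{itemize}
\item[\rm(i)] $E_i=\delta e_i$;
\item[\rm(ii)] $L(x)=\delta E_{M'}(x)$ and $R(x)=\delta E_{M_{k-2}}(x)$;
\item[\rm(iii)] the products and inclusions are those of the tower;
\item[\rm(iv)] $\Tr(x)=\delta^k\tr(x)$, and the involution is that of the tower.
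\end{itemize}
No other planar algebra structure on these spaces satisfies {\rm(i)--(iii)}.}

\pf We first show that $(Q_k)$ is the tower. Apply Lemma 3.1.1 to
$Q_{k-1}\subset Q_k\subset Q_{k+1}$ and the projection
$e=\delta^{-1}E_k=\delta^{-1}v_kv_k^*$. The map $v_k$ intertwines the actions
of $Q_{k-1}$, and $v_k^*Q_{k+1}v_k\subset Q_{k-1}$. So $e$ commutes with
$Q_{k-1}$ and $eQ_{k+1}e=Q_{k-1}e$. The tangle $R(E_k)$ consists of vertical
strings, so $E_{Q_k}(e)=\delta^{-2}$ by Example 2.6. Given $y\in Q_{k+1}$, put
$z=v_{k+1}^*(yv_k\otimes1)\in Q_k$. If $yv_k\xi=\sum_i\zeta_i\otimes x_i$, then
\[
(z\otimes1)v_k\xi=\sum_{i}\sum_{u\in U_k}\zeta_i[x_iu]_k\otimes u^*=yv_k\xi .
\]
Thus $Q_{k+1}e=Q_ke$. The lemma now identifies $Q_{k+1}$ with $M_k$ and $e$ with
$e_k$, successively for all $k$.

By Theorem 1.7 and Proposition 2.4, the $P_k$ form a planar $*$-algebra.
Properties (i)--(iii) are Examples 2.5--2.8 together with Lemma 3.1.2.
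Iterating the formula for $R$ gives (iv), and hence positivity.

For sphericality it is enough to move the point at infinity across one
string of a closed diagram. Delete from $S^2$ a small disc about a point of
that string. What remains is a labelled 1-tangle, with some value
$x\in N'\cap M$. The two planar diagrams are its left and right closures, and
by (ii) both have value $\delta\tr(x)$.

For uniqueness, take any structure satisfying (i)--(iii). Loops have value
$\delta$, since $R(1)=\delta$. Up to loops, a tangle without boxes is a product
of $E_i$'s ([Ka]), so its value is determined. Let $\sigma(x)$ be $x\in P_k$
with two vertical strings added on the left, and let
$w=E_1E_2\cdots E_{k+1}$. The picture $wxw^*$ consists of one loop and a
copy of $E_1$ to the left of $x$. Therefore
\[
\sigma(x)=\delta^{-1}L(wxw^*),
\]
and $\sigma$ is determined as well.

Now let $T$ be a labelled $k$-tangle. Its 0-discs only contribute scalars,
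and we may assume $k\geq1$ by placing a closed diagram beside a string. Move
the boxes so that they are upright and lie in separate horizontal strips,
otherwise crossed only by vertical strings. By the shading, each box has an
even number of strings on its left. So each strip comes from its label by
$\sigma$'s and inclusions. Choose a large $m\equiv k\pmod2$. Add loops on the
right until $m$ strings enter each strip, and add $(m-k)/2$ arcs at both the
top right and the bottom right. The resulting $m$-tangle $T'$ is a product of
strips and tangles without boxes, so its value is determined. But
$R^{m-k}(T')$ is $T$ with some extra loops. \qed

\subsection*{3.3 \ A planar algebra gives a subfactor}

Let $P$ be any spherical $C^*$-planar algebra, with loop value $\delta$ and
normalized trace $\tr=\delta^{-k}\Tr$ on $P_k$.

\head{Theorem 3.3.1} (Popa, Jones). {\it There are an extremal inclusion
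$N\subset M$ of II$_1$ factors of index $\delta^2$ and trace-preserving
$*$-isomorphisms $N'\cap M_{k-1}\cong P_k$, compatible with inclusions, under
which
\[
M'\cap M_{k-1}=P_{1,k},\quad e_i=\delta^{-1}E_i,\quad
E_{M'}=\delta^{-1}L,\quad E_{M_{k-2}}=\delta^{-1}R .
\]
They form an isomorphism of planar algebras.}

\bigskip
We first construct the tower. Fix a countably infinite alphabet. For a word
$w$ of even length $2n$, let $G_k(w)$ be a copy of $P_{k+n}$. Draw its elements
with $k$ strings at the top, $k$ at the bottom and $2n$ {\it side strings} on
the left, marked downwards by the letters of $w$. The $*$ is at the upper
left corner. Put $G_k=\bigoplus_wG_k(w)$, so that $G_k(\emptyset)=P_k$.

For $x\in G_k(w)$ and $y\in G_k(w')$, form $x\circ_iy$ by placing $x$ above
$y$ and joining the lowest $i$ side strings of $x$ to the highest $i$ of $y$
by nested arcs. It is zero unless there are enough strings and each arc
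joins equal letters. The other side strings keep their letters. Define
\[
xy=\sum_{i\geq0}x\circ_iy .
\]
This product is associative. Indeed, both bracketings of $xyz$ list, once
each, the ways to join side strings by disjoint arcs so that every arc joins
equal letters on different boxes and encloses no unjoined string.
Reflection in a horizontal line, which reverses words, makes $G_k$ a
$*$-algebra.

Let $\tr(x)$ be the trace of the component of $x$ in $P_k$. Then
$\tr(xy)=\tr(yx)$, since the two diagrams agree on the sphere. For
$\la y,x\ra=\tr(y^*x)$ the summands are orthogonal. On $G_k(w)$ this form is
$\delta^{-k}$ times $x$ joined along all its strings to the mirror image of
$y$. That diagram is the inner product given by $\Tr$ on $P_{k+n}$, so the
form is positive definite. Adding a string on the right is a
trace-preserving $*$-homomorphism $G_k\to G_{k+1}$.

\head{Lemma 3.3.2.} {\it Left multiplication by $x\in G_k$ is bounded.}

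\pf It suffices to bound $y\mapsto x\circ_iy$ for a fixed $i$ and $x\in G_k(w)$.
The summands that this map does not kill go to distinct summands, so we only
need a bound on $G_k(w')$ independent of $w'$. The box $x$ is attached to
$r=k+i$ strings of $y$. Join $x$ to its mirror image along its other
strings, obtaining a box $h$ with $r$ strings at each end. Boxes of this
shape form a finite dimensional $C^*$-algebra: it is $P_r$ for even $i$, and
for odd $i$ a string added on the left identifies it with $P_{1,r+1}$.
Attaching such boxes to those $r$ strings of $y$ is a $*$-representation
$\pi$ on $G_k(w')$. Hence
$\|x\circ_iy\|_2^2=\la y,\pi(h)y\ra\leq\|h\|\,\|y\|_2^2$. \qed

\bigskip
The GNS construction now gives von Neumann algebras
$S_0\subset S_1\subset\cdots$ with compatible faithful normal traces, in which
$G_k$ is weakly dense in $S_k$.

\head{Lemma 3.3.3.} {\it $S_j'\cap S_k=P_{j,k}$ for $0\leq j\leq k$.}

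\pf The algebras $P_{j,k}$ and $G_j$ occupy different strings, so they commute.

For the other inclusion, begin with $j=0$. For a letter $a$, let
$s_a\in G_0(aa)$ be a single arc. Its operator norm $c$ does not depend on $a$,
since permutations of the alphabet give trace-preserving automorphisms.
Suppose that $x\in S_0'\cap S_k$ is orthogonal to $P_k$. Choose $y\in G_k$, also
orthogonal to $P_k$, with $\|x-y\|_2<\varepsilon$, and a letter $a$ that does
not occur in $y$. No side strings can be joined in $s_ay$ or $ys_a$, so both
have norm $\delta^{1/2}\|y\|_2$. They are orthogonal, because every word of
the first begins with $a$ and no word of the second does. Thus
\[
(2\delta)^{1/2}\|y\|_2=\|s_a(y-x)-(y-x)s_a\|_2\leq2c\,\varepsilon .
\]
So $x=0$, and $S_0'\cap S_k=P_k$.

Now let $x\in P_k$ commute with $S_j$. Let $z\in G_j$ be the diagram without
boxes in which all $j$ top strings and all $j$ bottom strings bend to the
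side, with any letters. In the equation $zx=xz$, join the upper $j$ side
strings to the first $j$ top strings by nested arcs, and bend the lower $j$
side strings up to the top. The result is $\delta^jx=L_j(x)$, so
$x\in P_{j,k}$. \qed

\bigskip
{\sc Proof of Theorem 3.3.1.} The centre of $S_k$ is $P_{k,k}=\C$ and $G_k$ is
infinite dimensional, so $S_k$ is a II$_1$ factor. We apply Lemma 3.1.1 to
$S_{k-1}\subset S_k\subset S_{k+1}$ and the projection
$e=\delta^{-1}E_k\in P_{k+1}$. It commutes with $G_{k-1}$, and
$\tr(xe)=\delta^{-2}\tr(x)$ for $x\in G_k$, by straightening a string. Let
$y\in G_{k+1}$. Capping its last two strings at both top and bottom gives
$x\in G_{k-1}$ with $E_kyE_k=xE_k$. Capping them only at the bottom, and
bending the last top string down on the right, gives $x\in G_k$ with
$yE_k=xE_k$. So both density hypotheses hold.

It follows that $N=S_0\subset M=S_1$ has index $\delta^2$, with
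$M_{k-1}=S_k$ and $e_k=\delta^{-1}E_k$. Lemma 3.3.3 gives the relative
commutants. For $x\in P_k$ and $y\in G_{k-1}$ we have
$\tr(xy)=\tr(\delta^{-1}R(x)y)$, so $E_{M_{k-2}}(x)=\delta^{-1}R(x)$. The map
$\delta^{-1}L$ is a $P_{1,k}$-bimodule projection onto $P_{1,k}$. It preserves
the trace by sphericality, so it is $E_{M'}$. In particular
$E_{M'}(e_1)=\delta^{-2}L(E_1)=\delta^{-2}$, and $N\subset M$ is extremal by
Lemma 3.1.2. By the uniqueness in Theorem 3.2.1, its planar algebra is $P$.
\qed

\section*{References}
\small
\begin{description}
\item[{[Be]}] O. Bernardi, Bijective counting of tree-rooted maps and shuffles
of parenthesis systems, {\it Electron. J. Combin.} {\bf 14} (2007), R9.
\item[{[Bi]}] D. Bisch, Bimodules, higher relative commutants and the fusion
algebra associated to a subfactor, {\it Fields Inst. Commun.} {\bf 13} (1997),
13--63.
\item[{[BHP]}] A. Brothier, M. Hartglass and D. Penneys, Rigid $C^*$-tensor
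categories of bimodules over interpolated free group factors, arXiv:1208.5505.
\item[{[Bu]}] M. Burns, Subfactors, planar algebras and rotations, Thesis, UC
Berkeley (2003), arXiv:1111.1362.
\item[{[Gh]}] S. K. Ghosh, Planar algebras: a category theoretic point of view,
arXiv:0810.4186.
\item[{[GJS]}] A. Guionnet, V. F. R. Jones and D. Shlyakhtenko, Random matrices,
free probability, planar algebras and subfactors, {\it Quanta of Maths}, Clay
Math. Proc. {\bf 11} (2010), 201--239.
\item[{[J1]}] V. F. R. Jones, Index for subfactors, {\it Invent. Math.} {\bf 72}
(1983), 1--25.
\item[{[J2]}] V. F. R. Jones, Planar algebras, I, arXiv:math/9909027.
\item[{[JP]}] V. F. R. Jones and D. Penneys, The embedding theorem for finite
depth subfactor planar algebras, {\it Quantum Topol.} {\bf 2} (2011), 301--337.
\item[{[JSW]}] V. F. R. Jones, D. Shlyakhtenko and K. Walker, An orthogonal
approach to the subfactor of a planar algebra, arXiv:0807.4146.
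\item[{[Ka]}] L. Kauffman, An invariant of regular isotopy, {\it Trans. Amer.
Math. Soc.} {\bf 318} (1990), 417--471.
\item[{[KS]}] V. Kodiyalam and V. S. Sunder, From subfactor planar algebras to
subfactors, arXiv:0807.3704.
\item[{[PP1]}] M. Pimsner and S. Popa, Entropy and index for subfactors,
{\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 19} (1986), 57--106.
\item[{[PP2]}] M. Pimsner and S. Popa, Iterating the basic construction,
{\it Trans. Amer. Math. Soc.} {\bf 310} (1988), 127--133.
\item[{[Po]}] S. Popa, An axiomatization of the lattice of higher relative
commutants of a subfactor, {\it Invent. Math.} {\bf 120} (1995), 427--445.
\item[{[PS]}] S. Popa and D. Shlyakhtenko, Universal properties of
$L(\mathbb F_\infty)$ in subfactor theory, {\it Acta Math.} {\bf 191} (2003),
225--257.
\item[{[Se]}] P. Selinger, A survey of graphical languages for monoidal
categories, arXiv:0908.3347.
\end{description}

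\end{document}
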